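# Diffusion-induced gelation for the additive and shear coagulation kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatially homogeneous Smoluchowski equation has a global mass-conserving solution whenever the kernel grows at most linearly and the initial mass is finite. We show that this fails when clusters diffuse with coefficients $d_n\to0$. For the additive and shear kernels, in every dimension and for every such sequence $d_n$, there are arbitrarily small perturbations of the uniform monomer state from which a mass-conserving solution exists only for a finite time. For power-law diffusivities we also construct sublinear kernels and smooth, rapidly decaying data whose unique global classical solution loses almost all its mass.

## 1. Introduction

Let $\Omega$ be a smooth bounded domain in $\mathbb R^N$ with Neumann boundary conditions, or the torus $\mathbb T^N$. Put $\Omega_T=[0,T]\times\overline\Omega$. The coagulation–diffusion equation is
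$$
\partial_tf_n=d_n\Delta f_n+Q_n(f),\qquad
Q_n(f)=\tfrac12\sum_{i+j=n}K_{ij}f_if_j-f_n\sum_{j\ge1}K_{nj}f_j ,\tag{1}
$$
with $d_n>0$. As in [LM], a *solution* on $[0,T]$ consists of nonnegative $f_n\in C([0,T];L^1)$ whose loss terms lie in $L^1(\Omega_T)$ and which satisfy Duhamel's formula.

Write $\rho=\sum nf_n$ for the mass density, $\rho_{<m}$ and $\rho_{\ge m}$ for its partial sums, and $M(t)=\int\rho(t)$. A solution is *conservative* if $M$ is finite and constant. The *gelation time* of a datum is
$$T_{\rm gel}=\sup\{T:\text{a conservative solution exists on }[0,T]\}.$$

### Previous results

Without space dependence, $T_{\rm gel}=\infty$ whenever $K_{ij}\le C(i+j)$ and the mass is finite (Ball and Carr [BC]). The question is whether this criterion survives diffusion. The best results are as follows.

- Laurençot and Mischler [LM] construct global solutions when $K_{ij}/j\to0$ for each $i$. This excludes $K_{ij}=i+j$.
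- Hammond and Rezakhanlou [HR], on $\mathbb R^N$ and under moment assumptions, prove conservation when $K_{ij}=o\big((i+j)(d_i+d_j)\big)$. They also treat $K_{ij}\le C(i+j)$ when $d_n$ is nonincreasing and $\inf d_n>0$. Other sufficient conditions are in [CDF2, No].
- Cañizo, Desvillettes and Fellner [CDF1] prove conservation for almost linear kernels and $\rho(0)\in L^2$, when $0<\inf d_n\le\sup d_n<\infty$.
- Bouton [Bo] obtains global conservative classical solutions for all $K_{ij}\le C(i+j)$ when $N\le2$, the data are smooth and rapidly decaying in $n$, and $0<\inf d_n\le\sup d_n<\infty$. He notes that his method does not cover $d_n\to0$.

The physical case, such as the Stokes–Einstein law $d_n=n^{-1/3}$, has $d_n\to0$. For linear kernels it has remained open. To my knowledge, gelation in (1) was known only for kernels that already gel without space dependence [EMP].

### New results

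We answer the question in the negative. Assume that

- **(K1)** $0\le K_{ij}=K_{ji}\le C_0(i+j)$;
- **(K2)** $K_{i,n+1}-K_{i,n}\ge-C_0$ for $n\ge i$, and $K_{i,n+1}-K_{i,n}\to1$ as $n\to\infty$ for each $i$.

Examples are the additive kernel $i+j$, Smoluchowski's shear kernel $(i^{1/3}+j^{1/3})^3$, and either of these plus the Brownian kernel.

**Theorem 1.** *Assume (K1), (K2) and $d_n\to0$. For every $\varepsilon\in(0,1)$ there are smooth $f_n^0\ge0$ with*
$$f_1^0\equiv1,\qquad \sum_{n\ge2}n\|f_n^0\|_\infty\le\varepsilon,\qquad 0<T_{\rm gel}\le\log(1/\varepsilon)+200 .$$

No rate of decay and no monotonicity of $d_n$ is needed. This gives an exact criterion.

**Corollary 2.** *Assume (K1) and (K2), let $\Omega=\mathbb T^N$, and let $d_n$ be nonincreasing. Every datum with bounded mass density has a global conservative solution if and only if $\inf d_n>0$.*

The data in Theorem 1 have very slowly decaying tails, and the theorem does not say whether a non-conservative solution continues past $T_{\rm gel}$. The next result has neither limitation, but its kernel is constructed.

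**Theorem 3.** *Let $\Omega=(0,1)$ or $\mathbb T^N$. Suppose that $n^{-b'}\le d_n\le n^{-b}$ for large $n$, where $0<b\le b'$. For every $\varepsilon>0$ there are a symmetric kernel $0\le K_{ij}\le i+j$ and smooth data for which (1) has a unique global solution, this solution is classical, and $M(1)\le\varepsilon M(0)$. One can also arrange either of the following.*

*(a) $K_{ij}=o(i+j)$, and $\sup_n n^p\|f^0_n\|_{C^p}<\infty$ for every $p$.*

*(b) For a prescribed $p$, $\sup_n n^p\|f^0_n\|_{C^p}<\infty$, and $K_{ij}\le(i+j)^\lambda$ for some $\lambda<1$.*

By (a), Bouton's theorem becomes false if the lower bound on $d_n$ is dropped. Whether $K_{ij}=i+j$ itself can gel from rapidly decaying data remains open.

### Method

The main tool is a linearization similar to the one in Li's well-posedness proof [Li, §5]. Freezing one factor of the quadratic term gives a linear, order-preserving equation for one cluster in a given environment. It can be treated by induction on the size and compared in a mass-weighted $L^1$ norm. A related tracer particle appears in [HR, §2]. We use this linearization to control *every* conservative solution, one range of sizes at a time.

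The mechanism is as follows. Very large clusters are almost immobile, and their mass grows at a rate equal to the local density of smaller clusters. If they sit on fine stripes, they collect the mobile mass and raise its density. Still larger clusters on finer stripes then do the same faster, and the successive transfer times are summable. Amplification of the tail of the size distribution also underlies instantaneous gelation for superlinear kernels [CdC].

### Standard facts

The heat semigroup $S_t$ is positive, fixes constants, is strongly continuous on $C(\overline\Omega)$, and has a smooth kernel for $t>0$.

Consider mild solutions of $\partial_tu=D\Delta u+h$ with $D>0$ fixed. Those with a fixed continuous initial value and uniformly bounded $h$ form a relatively compact subset of $C(\Omega_T)$. For $h\in L^1$, Kato's inequality holds:
$$\int u^+(t)\le\int u^+(0)+\int_0^t\!\!\int_{\{u>0\}}h .$$

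Sections 2–5 assume (K1), (K2) and, except in the proof of Corollary 2, $d_n\to0$.

## 2. Comparison in a frozen environment

For $1\le p\le4$ and $i\le n/2$ put
$$c_p(i,n)=K_{i,n-i}(1-i/n)^{-p}-K_{i,n}.$$
We have $(1-x)^{-4}\le1+30x$ on $[0,\frac12]$, and (K2) implies $K_{in}/n\to1$. Hence, with $A=31C_0$,
$$c_p(i,n)\le Ai,\qquad \lim_{n\to\infty}c_p(i,n)=(p-1)i.\tag{2}$$

**Lemma 4.** *Let $f$ solve (1) with an additional loss term $-Gf_n$, where $G\ge0$ is bounded and may be zero. Let $1\le\mu<\mu'\le\infty$. Let $\psi>0$ be $C^1$ in $t$ and $C^2$ in $x$, and satisfy the boundary condition. Suppose that $f_n\le n^{-p}\psi$ for $\mu/2\le n<\mu$. Suppose also that, for $\mu\le n<\mu'$, we have $f_n(0)\le n^{-p}\psi(0)$ and*
$$(\partial_t-d_n\Delta+G)\psi\ \ge\ \psi\sum_{i\le n/2}c_p(i,n)f_i .\tag{3}$$
*Then $f_n\le n^{-p}\psi$ for $\mu\le n<\mu'$. In checking (3) for a given $n$, one may assume this conclusion for smaller sizes.*

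*Proof.* Use induction on $n$. The gain term is at most $\sum_{i\le n/2}K_{i,n-i}f_i(n-i)^{-p}\psi$. In the loss term keep only the partners $i\le n/2$. By (3), $u=f_n-n^{-p}\psi$ satisfies
$$(\partial_t-d_n\Delta)u\le-\Big(G+\sum_{i\le n/2}K_{in}f_i\Big)u,\qquad u(0)\le0 .$$
Kato's inequality gives $u\le0$. ∎

## 3. Very large clusters act as an immobile absorber

The limit equation is of Flory type. For a continuous $s(x)\ge0$ it reads
$$\partial_tF_n=d_n\Delta F_n+Q_n(F)-GF_n,\qquad G=s\exp\int_0^t\rho[F]\,dt'.\tag{4}$$

**Lemma 5.** *Fix $T$, $B$, and continuous nonnegative functions $F^0_n$ and $s$. Let $f^l$ be conservative solutions of (1) on $[0,T]$. Let $\mu^l\to\infty$ and put $R^l=\rho_{\ge\mu^l}[f^l]$. Suppose that*

- *$f^l_n(0)=F_n^0$ and $f_n^l\le Bn^{-4}$ for $n<\mu^l$;*
- *$R^l(0)\le1$, and $R^l(0)\to s$ weakly.*

*Then along a subsequence $\sum_{n<\mu^l}n\|f_n^l-F_n\|_{L^\infty(\Omega_T)}\to0$, where $F$ is a continuous solution of (4) with datum $F^0$.*

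*Proof.* We omit the index $l$. Put $r=\rho_{<\mu}\le2B$, $\delta=\sup_{n\ge\mu}d_n\to0$, and $W=\sum_{n\ge\mu}nd_nf_n\le\delta R$. The total mass bounds $\int R(t)$ uniformly.

*Step 1: the equation for $R$.* Summing (1) gives
$$\partial_t\rho_{<m}=\Delta\sum_{n<m}nd_nf_n-\Phi_m,\qquad \Phi_m=\sum_{i<m,\ i+j\ge m}iK_{ij}f_if_j\ge0 .$$
As $m\to\infty$, $\|\Phi_m\|_{L^1(\Omega_T)}\to M(0)-M(T)=0$. Hence, against smooth test functions satisfying the boundary condition,
$$\partial_tR=\Delta W+\Phi_\mu .\tag{5}$$

The terms of $\Phi_\mu$ with $j<\mu$ are bounded by a tail of the convergent series $C_0B^2\sum i(i+j)(ij)^{-4}$. For $i<\mu$, the quantity $\sup_{j\ge\mu}|K_{ij}/j-1|$ is at most $2C_0+1$, and it tends to zero for each fixed $i$. Therefore, uniformly on $\Omega_T$ and for each fixed $n$,
$$\Phi_\mu=rR+o(1)(1+R),\qquad \sum_{j\ge\mu}K_{nj}f_j=(1+o(1))R.\tag{6}$$
In particular $\Phi_\mu\le C(1+R)$ and $|Q_n(f)|\le C_n(1+R)$.

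*Step 2: a collision-time bound.* We show that a mobile cluster meets little of $R$ in a short time. The integration in time below is the one used in duality estimates [PS].

Fix $D,\lambda>0$ and define the commuting positive operators
$$\mathcal Gh(t)=\int_0^te^{-\lambda(t-t')}S_{D(t-t')}h(t')\,dt',\qquad Ih(t)=\int_0^th(t')\,dt'.$$
Let $U=\mathcal GR$ and $w=IW\ge0$. Then $R=R(0)+I\Phi_\mu+\Delta w$. Since $\mathcal G(\partial_t+\lambda-D\Delta)w=w$,
$$D\,\mathcal G\Delta w=\mathcal GW+\lambda I\mathcal GW-w\le\delta(U+\lambda IU).$$
Using $\mathcal G1\le1/\lambda$, we obtain
$$U\le\frac{1+CT}\lambda+C\,IU+\frac\delta D(U+\lambda IU).$$
To justify this computation, first apply $S_\eta$ to (5), which makes all terms bounded and preserves the inequalities, and let $\eta\to0$ at the end.

For large $l$ we have $\delta\le D/2$ and $\lambda\delta\le D$. Gronwall's inequality then gives
$$\|\mathcal GR\|_\infty\le C'/\lambda,\tag{7}$$
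with $C'$ independent of $\lambda$ and $l$.

*Step 3: compactness.* Fix $n$ and take $D=d_n$. Split the Duhamel integral for $f_n$ at $t-t'=1/\lambda$. By (7), the part with $t-t'<1/\lambda$ is uniformly $O(1/\lambda)$ for large $l$. The other part is bounded and equicontinuous, because $Q_n(f)$ is bounded in $L^\infty_tL^1_x$ and the heat kernel is smooth away from time zero.

A diagonal argument in $\lambda$ and $n$ gives $f_n\to F_n$ uniformly along a subsequence, with $F_n$ continuous. The bound $Bn^{-4}$ gives the stated convergence. In particular $r\to\rho[F]$ uniformly.

*Step 4: the limit.* By (5), the maps $t\mapsto\int\varphi R(t)$ are equi-Lipschitz for each test function $\varphi$. Along a further subsequence, $R(t)$ therefore converges weakly, for every $t$, to a measure $G(t)$ on $\overline\Omega$.

Since $W\to0$ in $L^1$, (5) and (6) give $G(t)=s+\int_0^t\rho[F]G$. By Gronwall's inequality in total variation, $G=s\exp\int_0^t\rho[F]$. Finally $f_nR\to F_nG$ weakly, so (6) lets us pass to the limit in Duhamel's formula. ∎

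**Lemma 6.** *Let $F$ be a continuous solution of (4) with $F_n\le Bn^{-4}$, $F^0_n=\mathbf 1_{n=1}$, and $s\equiv g>0$ constant. Then $\rho[F]\le1$ and $\int_0^t\rho[F]\le\log(1+1/g)$.*

*Proof.* We use the weighted $L^1$ estimate of [BC, HR, Li]. Both $F(t,x)$ and $F'=F(t,x')$ solve (4) on $\Omega\times\Omega$, with the same datum. Put $u_n=F_n-F_n'$, $e=\sum n|u_n|$ and $\varphi_n=n\operatorname{sgn}u_n$. Since $(\varphi_{i+j}-\varphi_i-\varphi_j)u_i\le2j|u_i|$,
$$\sum_n\varphi_n\big(Q_n(F)-Q_n(F')\big)=\tfrac12\sum_{i,j}K_{ij}(\varphi_{i+j}-\varphi_i-\varphi_j)u_i(F_j+F_j')\le Ce .$$
All the sums converge absolutely, because the second moments are bounded. Also $|G-G'|\le C\int_0^te$. The inequalities of Kato and Gronwall give $e=0$.

Thus $F$ is independent of $x$, and $\partial_t\rho=-G\rho=-\partial_tG$. So $\rho+G=1+g$. Both claims follow from $G=g\exp\int_0^t\rho$. ∎

## 4. The lifetime of a packet

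The *packet* $(\mu,\sigma)$ is the datum equal to $\sigma(x)/(n\mu)$ for $\mu\le n<2\mu$, and to zero for other $n$. Its mass density is $\sigma$. Fix $T\ge1$ and put $\zeta=1/(2AT)\le1$.

**Lemma 7.** *Fix $B,\eta>0$, continuous functions $\sigma\ge0$ and $s>0$, and a continuous datum $F^*$ with finitely many nonzero components. The following holds for all sufficiently large $\mu$.*

*Let $F$ be a continuous solution of (4) on $[0,T]$ whose datum is $F^*$ plus the packet $(\mu,\sigma)$. Suppose that $F_n\le Bn^{-4}$ for $n<\mu$, and that $\rho_{\ge\mu}\le\zeta$. Put $v=\int_0^t\rho_{<\mu}$. Then*
$$\rho_{\ge\mu}\le8\sigma\exp\Big(v-\int_0^tse^{v}\Big)+\eta .\tag{8}$$
*Consequently*
$$\rho_{\ge\mu}\le8\sigma e^v+\eta,\qquad \int_0^T\rho_{\ge\mu}\,dt\le\frac{8\sigma}s+\eta T.\tag{9}$$

*Proof.* The functions $\rho$ and $G$ are bounded independently of $\mu$. So for fixed $n$, $F_n$ lies in a compact subset of $C(\Omega_T)$ independent of $\mu$. By the bound $Bn^{-4}$, the same is true of $r=\rho_{<\mu}$ and of $\gamma=se^v$. Note that $\gamma\le G$.

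Given $\kappa>0$, we can therefore choose $\tau>0$, independent of $\mu$ and $F$, such that $\tilde r=S_\tau r$, $\tilde\gamma=S_\tau\gamma$ and $\tilde\sigma=S_\tau\sigma$ are within $\kappa$ of $r,\gamma,\sigma$. For $p=1,3$ put
$$\psi_p=(\tilde\sigma+\kappa)\exp\int_0^t\big[(p-1)\tilde r-\tilde\gamma+A\zeta+5\kappa\big].$$
These functions satisfy the boundary condition. They have a positive lower bound and bounded Laplacians, uniformly in $\mu$.

For large $\mu$ and all $n\ge\mu$ we thus have $d_n|\Delta\psi_p|\le\kappa\psi_p$. Hence
$$(\partial_t-d_n\Delta+G)\psi_p\ge\big[(p-1)r+A\zeta+\kappa\big]\psi_p .$$
On the other hand, by (2),
$$\sum_{i\le n/2}c_p(i,n)F_i\le\sum_{i\le i_0}c_p(i,n)F_i+AB\sum_{i>i_0}i^{-3}+A\zeta\le(p-1)r+\kappa+A\zeta,$$
if we choose first $i_0$ and then $\mu$ large. So (3) holds.

Apply Lemma 4 with $\mu'=\infty$, once with $(p,\psi)=(1,\psi_1/\mu)$ and once with $(p,\psi)=(3,4\mu\psi_3)$. The initial inequalities hold by the definition of a packet. For $\mu/2\le n<\mu$, both barriers are at least $c\mu^{-2}$, whereas $F_n\le16B\mu^{-4}$. So the lemma applies for large $\mu$, and
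$$\rho_{\ge\mu}\le\int_0^\infty\min\Big(\frac{\psi_1}\mu,\frac{4\mu\psi_3}{y^2}\Big)dy=4\sqrt{\psi_1\psi_3}
\le4(\sigma+2\kappa)\exp\Big(v-\int_0^t\gamma+\tfrac12+7\kappa T\Big).$$
Since $4e^{1/2}<8$ and $v\le2BT$, this proves (8) for small $\kappa$.

For (9), use $se^v\exp(-\int_0^tse^v)=-\partial_t\exp(-\int_0^tse^v)$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### The data

Let $T=\log(1/\varepsilon)+200$. For $k\ge1$ choose a smooth 1-periodic function $h_k$ supported in $[0,2^{-k}]+\mathbb Z$, with $0\le h_k\le\varepsilon2^{-k}$ and mean $\varepsilon4^{-k}/2$. For $k\ge0$, the means of $h_{k+1},h_{k+2},\dots$ sum to
$$g_k=\varepsilon4^{-k}/6 .$$
Put
$$\Lambda_k=\log(1/\varepsilon)+4+48\sum_{i\le k}i,\qquad H_k=3+8e^{\Lambda_k},$$
and fix integers
$$J_k\ge\max\big(6\cdot2^k,\ 8e^{A(H_k+1)T}/\zeta\big).$$

Divide the indices $j=1,2,\dots$ into consecutive blocks of lengths $J_1,J_2,\dots$. If $j$ is the $i$-th index of block $k$, put
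$$\sigma_j(x)=h_k(\omega_kx_1)/J_k,\qquad s_j=(J_k-i)\sigma_j+g_k .$$
Also put $s_0=g_0$.

The datum consists of $f_1^0=1$ and all the packets $(\mu_j,\sigma_j)$, $j\ge1$. The *parameters* $\omega_k$ and $\mu_j$ are positive integers to be chosen, always with $\mu_0=1$ and $\mu_{j+1}\ge2\mu_j$. For any choice, $\sum_{n\ge2}n\|f_n^0\|_\infty\le\varepsilon$.

Let $E_k=\{x\in\Omega:h_k(\omega_kx_1)\ne0\}$. In block $k$ we have $\sigma_j\le g_k\le s_j$, so $\sigma_j/s_j\le2\log(1+\sigma_j/s_j)$. The logarithms telescope, giving
$$\sum_{j\in\text{block }k}\frac{\sigma_j}{s_j}\le2\log\Big(1+\frac{h_k(\omega_kx_1)}{g_k}\Big)\le6k\,\mathbf 1_{E_k}.\tag{10}$$

Write $r_j=\sum_{\mu_j\le n<\mu_{j+1}}nf_n$.

**Proposition 8.** *The parameters can be chosen so that $|E_k|\le2^{1-k}|\Omega|$ and every conservative solution on $[0,T]$ satisfies*
$$r_0\le2,\qquad\int_0^Tr_0\,dt\le\log(1/\varepsilon)+3,\tag{11}$$
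*and, for $j$ in block $k$,*
$$r_j\le8e^{\Lambda_k}\sigma_j+2^{-j},\qquad\int_0^Tr_j\,dt\le\frac{8\sigma_j}{s_j}+2^{-j}.\tag{12}$$

*Proof.* By the end of step $j$ we will have fixed the parameters of the first $j$ packets, a constant $B_j$, and a threshold $\Gamma_j$, nondecreasing in $j$, with the following property.

> $(P_j)$ If all remaining parameters are at least $\Gamma_j$, then every conservative solution on $[0,T]$ satisfies the stated bounds on $r_0,\dots,r_j$, and $f_n\le B_jn^{-4}$ for $n<\mu_{j+1}$.

Each parameter fixed after step $j$ will be at least $\Gamma_j$, so this suffices.

Call a sequence of conservative solutions *receding* if the minimum of their remaining parameters tends to infinity. Rapidly oscillating periodic functions converge weakly to their means. So along a receding sequence,
$$\rho_{\ge\mu_{j+1}}(0)\to s_j\quad\text{weakly},$$
as Lemma 5 requires.

*Step 0.* Let $B_0=e^{2AT}$ and $\tau=(\log2)/(4AB_0)$. If no $\Gamma_0$ works, there is a receding sequence each of whose members violates one of the bounds in $(P_0)$.

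Suppose that $r_0\le2$ on $[0,t_1]$ along a subsequence. This holds for $t_1=0$. Lemma 4 with $\mu=1$, $p=4$ and $\psi=e^{2At}$ gives $f_n\le B_0n^{-4}$ on $[0,t_1]$ for $n<\mu_1$.

Apply the lemma again from time $t_1$ to $t_2=\min(t_1+\tau,T)$, with $\psi=B_0e^{4AB_0(t-t_1)}\le2B_0$. Condition (3) holds because the smaller sizes have mass density at most $2B_0\sum i^{-3}\le4B_0$. Thus $f_n\le2B_0n^{-4}$ on $[0,t_2]$ for $n<\mu_1$.

By Lemmas 5 and 6, along a further subsequence $r_0$ converges uniformly on $[0,t_2]$. The limit is at most $1$, and its time integral is at most $\log(1+6/\varepsilon)<\log(1/\varepsilon)+2$. So eventually $r_0\le2$ on $[0,t_2]$.

After finitely many repetitions we reach $T$. All the bounds in $(P_0)$ then hold along a subsequence, a contradiction.

*Step $j\ge1$.* Let $j$ lie in block $k$. If $j$ is the first index of that block, fix $\omega_k\ge\Gamma_{j-1}$ so large that $|E_k|\le2^{1-k}|\Omega|$. The functions $\sigma_j$ and $s_j$ are now determined.

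Fix $\mu_j\ge\max(\Gamma_{j-1},2\mu_{j-1})$ so large that $8\mu_j^2/J_k\ge B_{j-1}$ and Lemma 7 applies with
$$B=B_{j-1},\qquad\sigma=\sigma_j,\qquad s=s_j,\qquad\eta=2^{-j-1}/T .$$
Here $F^*$ consists of the monomers and the first $j-1$ packets.

Let the remaining parameters be at least $\Gamma_{j-1}$. By $(P_{j-1})$ and (10),
$$\rho_{<\mu_j}\le H_k,\qquad\int_0^T\rho_{<\mu_j}\,dt\le\Lambda_k .\tag{13}$$
Apply Lemma 4 on $\mu_j\le n<\mu_{j+1}$ with $p=4$ and
$$\psi=8\mu_j^2J_k^{-1}e^{A(H_k+1)t}\le\zeta\mu_j^2 .$$
The initial inequality holds because $\sigma_j\le1/J_k$. The inequality for $n<\mu_j$ holds because $\psi\ge B_{j-1}$. Condition (3) holds because the smaller sizes have mass density at most
$$H_k+\zeta\mu_j^2\sum_{n\ge\mu_j}n^{-3}\le H_k+\zeta\le H_k+1 .$$
Hence $f_n\le\zeta\mu_j^2n^{-4}$ in this range, and $r_j\le\zeta$. Put $B_j=\max(B_{j-1},\mu_j^2)$.

If no $\Gamma_j$ works, there is a receding sequence whose members all violate (12). By Lemma 5, a subsequence converges to a solution $F$ of (4) with $s=s_j$, and $r_j\to\rho_{\ge\mu_j}[F]$ uniformly. This $F$ satisfies the hypotheses of Lemma 7, and $v\le\Lambda_k$ by (13). By (9), the limit satisfies (12) with $2^{-j-1}$ in place of $2^{-j}$. This is a contradiction. ∎

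### There is no conservative solution on $[0,T]$

Such a solution would have $M(t)\ge|\Omega|$ for all $t\le T$. Since $\sum_kk2^{1-k}=4$, the bounds (10)–(12) would give
$$T\le\frac1{|\Omega|}\sum_{j\ge0}\int_0^T\!\!\int_\Omega r_j\le\log(1/\varepsilon)+4+48\sum_kk2^{1-k}=T-4 .$$
This is impossible, so $T_{\rm gel}\le T$.

### There is one on a short interval

For $\mu_j\le n<\mu_{j+1}$ put
$$\phi_n=\beta_jn^{-4},\qquad\beta_j=1+8\sum_{1\le i\le j}\|\sigma_i\|_\infty\mu_i^2 .$$
Then $f_n^0\le\phi_n$ and $\sum n\phi_n\le10$.

Truncate (1) by setting $f_n=0$ for $n>m$. The resulting finite system has a global nonnegative solution, since each gain term involves only smaller sizes. The proof of Lemma 4 applies to it. Using $\psi=\beta_je^{20At}$ for $j=0,1,\dots$ in turn, we get $f_n\le2\phi_n$ for $t\le t_0=(\log2)/(20A)$.

By compactness and dominated convergence, letting $m\to\infty$ gives a solution of (1) on $[0,t_0]$ with $\rho\le20$. For $\varphi_n=\min(n,L)$,
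$$K_{ij}|\varphi_{i+j}-\varphi_i-\varphi_j|\le2C_0\,ij\,\mathbf 1_{i+j>L}.$$
Testing (1) with $\varphi$ and letting $L\to\infty$ shows that this solution is conservative. Theorem 1 is proved. ∎

### Proof of Corollary 2

If $\inf d_n=0$, apply Theorem 1.

Suppose that $d_\infty=\inf d_n>0$. We use the heat kernel comparison of [HR, No, Li]. Consider the finite system with sizes at most $m$ and kernel $K_{ij}\mathbf 1_{i+j\le m}$.

The heat kernel $p_t$ of the torus has $t^{N/2}p_t(x,y)$ nondecreasing in $t$. So $n\mapsto nd_n^{N/2}p_{d_nt}(x,y)$ is subadditive. Duhamel's formula then gives
$$\rho\le H:=(d_1/d_\infty)^{N/2}\|\rho(0)\|_\infty .$$
For $\varphi_n=n\min(n/L,1)$ and $i\le j$ we have $K_{ij}(\varphi_{i+j}-\varphi_i-\varphi_j)\le6C_0i\varphi_j$. Hence
$$\int\rho_{\ge L}(t)\le e^{6C_0Ht}\int\sum_n\varphi_nf_n^0 ,$$
and the right side tends to zero as $L\to\infty$, uniformly in $m$.

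Each $f_n$ has a bounded reaction term, so it lies in a compact subset of $C([0,T];L^1)$ for every $T$. Letting $m\to\infty$ along a subsequence gives a global conservative solution. ∎

## 6. Proof of Theorem 3

The notation in this section is independent of Sections 2–5. We work on $\mathbb T^1$ with even data. This also gives Neumann solutions on $(0,1)$, and solutions on $\mathbb T^N$ that depend only on $x_1$.

### Scales

Fix integers $a\ge b'+4$, $\beta\ge(2a+4)/b$ and $P\ge\beta+5$. Let $m_0$ be a large integer and put $m_{k+1}=m_k^{P_k}$. Take $P_k=P+k$ for (a), and $P_k=P$ for (b). For large $m_0$,
$$\log m_{k+1}\le m_{k-1}^{1/4}\qquad(k\ge1).\tag{14}$$
Constants $C$ below do not depend on $k$ or $m_0$, and $0\le t\le1$.

For $k\ge0$ put
$$Z_k=m_k^{-a}\mathbb Z,\qquad w_k=m_k^{-a-1},\qquad E_k=\{x:\operatorname{dist}(x,Z_k)<2w_k\}.$$
Then $|E_k|=4/m_k$.

Choose a smooth, even, $m_k^{-a}$-periodic function $0\le\chi_k\le1$ with $\|\chi_k\|_{C^p}\le C_pw_k^{-p}$. It is to equal $1$ within distance $w_k/2$ of $Z_k$, and to vanish beyond distance $w_k$. Define
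$$\Xi_k=e^{t+m_k}\sum_{z\in Z_k}\operatorname{sech}\big(m_k(x-z)/w_k\big).$$
Then $\Xi_k\ge\chi_k$, and $\Xi_k\le Ce^{-m_k}$ outside $E_k$.

For $n\ge m_k^\beta$ we have $d_n\le(w_k/m_k)^2$. Since $\operatorname{sech}''\le\operatorname{sech}$, it follows that $(\partial_t-d_n\partial_x^2)\Xi_k\ge0$ for these $n$.

### Kernel and data

At stage $k\ge1$ write
$$m=m_k,\qquad q=m^\beta,\qquad L=m_{k+1}/m,\qquad\theta=m_{k-1}^{-1/4},\qquad\nu=m\theta^{-2}/L .$$
Note that $L\nu\le m^2$. Set
$$K_{m,qm}=\tfrac14,\qquad K_{m,jm}=\theta jm\quad(q<j<L),\qquad f^0_{qm}=4\nu\chi_k .$$
Also set $m_1f^0_{m_1}=\chi_0/\int\chi_0\le m_0\chi_0$. All other entries of $K$, up to symmetry, and all other components of $f^0$ are zero.

The seeds of size $qm$ have mass at most $4qm\nu\le4/m$. So $1\le M(0)\le2$. Moreover
$$\|f_{qm}^0\|_{C^p}\le C_pm^{3-P_k+(a+1)p}.$$
This bound and $\theta\to0$ give (a). For (b), take $P$ large and $\lambda=1-1/(4P^2)$. Then $\theta=m_{k+1}^{\lambda-1}\le(jm)^{\lambda-1}$.

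Put $u=mf_m$ and $y_j=K_{m,jm}f_{jm}$. Stage $k$ is the finite system
$$
\begin{aligned}
\partial_tu&=d_mu_{xx}+\Sigma_k-u\sum_{q\le j<L}y_j,\\
\partial_ty_q&=d_{qm}(y_q)_{xx}-uy_q/(4m),\\
\partial_ty_j&=d_{jm}(y_j)_{xx}+\theta ju\,(y_{j-1}-y_j)\qquad(q<j<L).
\end{aligned}
$$
Here $\Sigma_1=0$, and $\Sigma_{k+1}=Luy_{L-1}$ is the mass flux into the next stage.

Each component of any solution is bounded on bounded time intervals, by induction on the size. Solving the stages in order therefore gives a unique global solution, and it is smooth. The mass in the first $k$ stages decreases at the rate $\int\Sigma_{k+1}$. Hence $M$ is nonincreasing and
$$\int_0^1\!\!\int\Sigma_{k+1}\le2.\tag{15}$$

### Upper bounds

With $u$ frozen, the equations for the $y_j$ are linear and order-preserving. Induction on $j$ gives
$$y_j\le\nu\min(1,\Xi_k).$$
Induction on $k$ then gives
$$u,\ \Sigma_k\le m\min(1,\Xi_{k-1}).\tag{16}$$
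Indeed, (16) holds for $k=1$. It implies $\Sigma_{k+1}\le m^3\min(1,\Xi_k)$, and the next $u$ can be compared with $m^3t$ and with $m^3t\,\Xi_k$.

The source of $y_{q+1}$ is at most $m^3\Xi_{k-1}$. So $y_j\le m^3\Xi_{k-1}$ for all $j>q$.

The period of $E_k$ is less than $w_{k-1}$, so $|E_k\cap E_{k-1}|\le C\theta^4/m$. By (14), the mass in the sizes $jm$ with $q<j<L$ is
$$\theta^{-1}\sum_{j>q}\int y_j\le C\theta^{-1}\Big[L\nu\Big(\frac{\theta^4}m+e^{-m}\Big)+Lm^3e^{-m_{k-1}}\Big]\le C\theta.\tag{17}$$

### Lower bound on the flux

Let $v=\int_0^tu$. Integrating the equation for $u$ in time gives $d_m|v_{xx}|\le m^4$. Hence $|v_{xx}|\le m^a$ and, by periodicity, $|v_x|\le m^a$.

For $j\ge q$ we have
$$d_{jm}|\chi_k''|\le\tfrac1{12},\qquad d_{jm}\big(v_x^2+|v_{xx}|\big)\le1 .$$
Since $uy_q/(4m)\le\nu/4$, comparison gives $y_q\ge\nu(\chi_k-t/3)$. The functions
$$z_j=\nu\big(\chi_k-t/3-je^{t-\theta v}\big)$$
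satisfy $z_q\le y_q$, $z_j(0)\le0$, and
$$(\partial_t-d_{jm}\partial_x^2)z_j\le\nu\theta ju\,e^{t-\theta v}=\theta ju\,(z_{j-1}-z_j).$$
So $y_j\ge z_j$ for all $j$, by induction.

Put $\ell=2\theta^{-2}$. By (14), $\theta\ell\ge1+\log(3L)$. Wherever $\chi_k=1$ and $v\ge\ell$, we therefore have $y_{L-1}\ge\nu/3$, and so
$$\Sigma_{k+1}\ge\tfrac13m\theta^{-2}\,\partial_tv .$$
By (15),
$$\int_{\{\chi_k=1\}}(v(1,x)-\ell)^+dx\le6\theta^2/m .$$
The set $\{\chi_k=1\}$ fills at least a fraction $1/m$ of each period, and $v$ varies by at most $1$ over a period. Hence $\int(v(1,x)-\ell-1)^+dx\le6\theta^2$. Using (16) outside $E_{k-1}$, we get
$$\int_0^1\!\!\int u\le6\theta^2+(\ell+1)|E_{k-1}|+Cme^{-m_{k-1}}\le C\theta^2.\tag{18}$$

### Conclusion

Sum (17), (18) and the masses of the seeds over all stages:
$$M(1)\le\int_0^1M(t)\,dt\le C\sum_{k\ge1}m_{k-1}^{-1/4}.$$
For large $m_0$ the right side is at most $\varepsilon$, and $M(0)\ge1$. ∎
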